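\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notadef}[theorem]{Notation and Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\bF{\mathbb{F}}
\def\Hom{\mathrm{Hom}}
\def\Out{\mathrm{Out}}
\def\Res{\mathrm{Res}}
\def\Inf{\mathrm{Inf}}
\def\Ind{\mathrm{Ind}}
\def\Def{\mathrm{Def}}
\def\Ten{\mathrm{Ten}}
\def\Iso{\mathrm{Iso}}

\title[A short proof of Barsotti's theorems]{A short proof of Barsotti's theorems on the unit group of the Burnside ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

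\begin{abstract}
Barsotti found a basis for the unit group of the Burnside ring of a finite group with an abelian subgroup of index at most two, and extended it to groups in which such a group is normal of odd index. He then described the subfunctors and composition factors of the biset functor $B^\times$ on this class. We give short proofs of these results. The basis is obtained from the elementary half of Yoshida's criterion, for all subfunctors at once. The residual groups, which index the composition factors, are detected by a single linear form.
\end{abstract}
\maketitle

\section{Introduction}

For a finite group $G$, the units of the Burnside ring form an $\bF_2$-vector space $B^\times(G)$. Matsuda computed it for abelian and dihedral groups (\cite{Ma}), Yoshida characterized its elements by their marks (\cite{Yo}), and Bouc determined it for $p$-groups by treating $B^\times$ as a biset functor (\cite{B2}). Barsotti (\cite{Ba}) considered the class $\C'$ of groups having a normal subgroup of odd index which itself has an abelian subgroup of index at most $2$. His main results are a basis of $B^\times(G)$ for $G\in\C'$ and a description of the lattice of subfunctors of $B^\times$ over $\C'$.

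We reprove both in full. Theorem~\ref{basis} and Corollary~\ref{odd} give the basis (\cite{Ba}, Theorem 5.10 and Corollary 5.12), and Theorem~\ref{lattice} gives the lattice (\cite{Ba}, Theorem 7.2). Theorem~\ref{residuals} lists the residual groups, in terms of which the lattice is described, and Theorem~\ref{factors} finds the composition factors (\cite{Ba}, Theorems 6.9 and 7.9). Our numbering of \cite{Ba} follows the arXiv version.

The argument in \cite{Ba}, the only earlier one we know, has two long parts. The first determines the faithful units. It classifies the involutory automorphisms of abelian groups with at most two fixed points, and treats the resulting cases using the idempotent formula, a lemma of Bouc on centers, and counts of conjugacy classes. Proposition~\ref{faithful} replaces this with one observation. For a nontrivial faithful unit of a nonabelian group with an abelian subgroup $A$ of index $2$, the marks at cyclic subgroups form the sign character of $G/A$. This forces every element outside $A$ to be an involution, and so identifies the group and the unit together. The second part finds the residual groups by computing tensor induced units at every subgroup, in a series of cases. We compute only one coefficient of such a unit, which Lemma~\ref{lambda} expresses as a sum of values. In addition, we prove the basis theorem for an arbitrary subfunctor, at no extra cost, and this shortens the passage to the lattice.

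We quote only the basic formalism of biset functors and the Odd Order Theorem \cite{FT}. The latter is used only for normal subgroups of odd index. There it cannot be avoided, since it is equivalent to the assertion that $B^\times(G)=\{\pm1\}$ when $|G|$ is odd (\cite{tD}, Proposition 1.5.1).

Several ingredients are due to others. The theorems, the terms \emph{pseudodihedral} and \emph{residual}, the units $\Phi_G$, Lemma~\ref{generation}, and the plan of Section~\ref{secSub} come from \cite{Ba}. The normalizer bound in Lemma~\ref{yoshida}(b), and counts of orbits and complements like those in Section~\ref{secRes}, also occur there. Boltje and Pfeiffer applied Yoshida's criterion to abelian groups, and to the groups $D(A)$ below with $|A|$ odd (\cite{BP}, Section 3). It is also the starting point for the recent work of Bouc (\cite{B3}) and Wakatake (\cite{Wa}) on units for arbitrary groups. The proof of Theorem~\ref{basis} is a direct form of Bouc's decomposition into faithful parts (\cite{B1}, Section 6.3), and the isomorphism in Corollary~\ref{odd} is Proposition 6.5 of \cite{B2}. We include proofs of the results we borrow.

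\section{Preliminaries}

All groups are finite, and $X^g=g^{-1}Xg$. The \emph{biset category} $\C$ has the finite groups as objects, and its morphisms from $H$ to $G$ form the Grothendieck group of finite $(G,H)$-bisets. A full subcategory is \emph{replete} if its class of objects is closed under isomorphisms and subquotients. A \emph{biset functor} on it is, in this paper, an additive functor to $\bF_2$-vector spaces. We need two standard facts.

\begin{rmk}[\cite{B1}, Lemma 2.3.26]\label{factor}
Every transitive $(G,H)$-biset is a composite
\[\Ind_T^G\circ\Inf_{T/S}^T\circ\Iso(f)\circ\Def^{T'}_{T'/S'}\circ\Res^H_{T'},\]
where $f$ is an isomorphism from a subquotient $T'/S'$ of $H$ to a subquotient $T/S$ of $G$. So a subfunctor is a family of subspaces stable under these five operations.
\end{rmk}

\begin{rmk}[\cite{B1}, Section 4.3]\label{simple}
A simple biset functor on a replete subcategory is determined by a group $R$ of least order at which it is nonzero, together with its value at $R$, which is a simple $\bF_2\Out(R)$-module. When this value is one-dimensional, the functor is denoted by $S_{R,\bF_2}$. The group $R$ is unique up to isomorphism.
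\end{rmk}

The class $\C'$ defines a replete subcategory of $\C$. We fix a replete subcategory $\D\subseteq\C'$, for example $\C'$ itself. A \emph{subfunctor} means a subfunctor of $B^\times$ over $\D$, and the groups at which it is evaluated are understood to lie in $\D$.

\section{Units as functions on subgroups}

An element of the Burnside ring $B(G)$ is determined by its \emph{marks}, that is, its numbers of fixed points under the subgroups of $G$. It is a unit exactly when all its marks are $\pm1$. We write the mark of a unit $u$ at $X$ as $(-1)^{u(X)}$. Thus $u$ becomes a conjugation invariant function from the subgroups of $G$ to $\bF_2$, and the group law of $B^\times(G)$ becomes addition. The \emph{support} of $u$ is the set of $X$ with $u(X)=1$.

In this notation, the biset functor structure of $B^\times$ is as follows (\cite{B1}, Section 11.2). Isomorphisms act by transport, $\Res^G_H$ restricts a function to the subgroups of $H$, and
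\[(\Inf_{G/N}^Gv)(X)=v(XN/N),\qquad (\Def^G_{G/N}u)(X/N)=u(X).\]
The biset $\Ind_H^G$ acts by tensor induction,
\begin{equation}\label{ten}
(\Ten_H^Gv)(X)=\sum_{g}v(X^g\cap H),
\end{equation}
where $gH$ runs over representatives of the orbits of $X$ on $G/H$. A unit is \emph{faithful} if no member of its support contains a nontrivial normal subgroup of $G$. Equivalently, its deflations to all proper quotients are zero.

Part (a) of the next lemma is the elementary half of Yoshida's criterion (\cite{Yo}, Proposition 6.5).

\begin{lemma}\label{yoshida}
Let $u\in B^\times(G)$ and $S\leqslant G$.
\begin{enumerate}
\item[(a)] The map $gS\mapsto u(S\langle g\rangle)+u(S)$ is a homomorphism $N_G(S)/S\to\bF_2$.
\item[(b)] If $S$ is maximal in the support of $u$, then $[N_G(S):S]\leq2$.
\item[(c)] If $N\unlhd G$ has odd index, then $u(X)=u(X\cap N)$ for all $X\leqslant G$.
\end{enumerate}
\end{lemma}

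\begin{proof}
The $S$-fixed points of $u$ form a virtual $N_G(S)/S$-set, with permutation character $gS\mapsto(-1)^{u(S\langle g\rangle)}$. This virtual character has norm $1$ and degree $\pm1$. Up to sign it is therefore a linear character, which proves (a). In (b), the homomorphism of (a) has trivial kernel. For (c), the Odd Order Theorem gives a subnormal series from $X\cap N$ to $X$ whose factors are cyclic of odd order, and by (a) the value of $u$ is constant along it.
\end{proof}

\section{Groups with an abelian subgroup of index at most $2$}

\begin{defn}
For an abelian group $A$, let $D(A)=A\rtimes\langle s\rangle$, where $s$ has order $2$ and inverts $A$. A group is \emph{pseudodihedral} if it is isomorphic to some $D(A)$ with $|A|>2$ and with cyclic Sylow $2$-subgroup $A_2$ of $A$.
\end{defn}

Such a group is nonabelian. Every element outside $A$ is an involution which can serve as $s$, and these elements generate exactly the non-normal subgroups of order $2$.

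\begin{lemma}\label{existence}
A pseudodihedral group $G=D(A)$ has a unit $\Phi_G$ whose support consists of the subgroups $\langle t\rangle$ with $t\in G-A$.
\end{lemma}

\begin{proof}
Let $a$ generate $A_2$, and put $Y=G/\langle s\rangle\sqcup G/\langle as\rangle$. The $2|A|$ points of $Y$ have stabilizers $\langle c^2s\rangle$ and $\langle c^2as\rangle$, for $c\in A$. Each element of $A$ occurs exactly twice among the $c^2$ and $c^2a$. Indeed, either squaring is bijective, or it is two-to-one onto a subgroup of index $2$ not containing $a$. Hence $[G/G]+[G/1]-[Y]$ has mark $-1$ at each $\langle t\rangle$ and mark $1$ elsewhere.
\end{proof}

\begin{notadef}
Let $\cP$ be the class of groups which are pseudodihedral or have order at most $2$. For $|G|\leq2$, let $\Phi_G$ be the unit supported on the trivial subgroup alone. It is $-[G/G]$ if $G=1$, and $[G/G]-[G/1]$ if $|G|=2$. For all $G\in\cP$, the unit $\Phi_G$ is nonzero and faithful, and isomorphisms respect these units. Comparing the two values of each side, we find
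\begin{equation}\label{C2}
\Phi_{C_2}=\Inf_1^{C_2}\Phi_1+\Ten_1^{C_2}\Phi_1.
\end{equation}
\end{notadef}

\begin{prop}\label{faithful}
Suppose $G$ has an abelian subgroup of index at most $2$. If $u\in B^\times(G)$ is nonzero and faithful, then $G\in\cP$ and $u=\Phi_G$.
\end{prop}

\begin{proof}
If $G$ is abelian, then $u$ is supported on the trivial subgroup alone, and $|G|\leq2$ by Lemma~\ref{yoshida}(b). So let $G$ be nonabelian, and choose an abelian subgroup $A$ of index $2$, cyclic if possible.

We claim that $\Res^G_Au=0$. If not, Lemma~\ref{yoshida}(b), applied to $A$, gives $S\leqslant A$ with $u(S)=1$ and $[A:S]\leq2$. For $x\notin A$, the subgroup $S\cap S^x$ is normal in $G$, hence trivial, so $|A|\leq4$. A nonabelian group of order at most $8$ has a cyclic subgroup of index $2$, so $A$ is cyclic. But then $S\unlhd G$, so $S=1$ and $|G|\leq4$, a contradiction.

Now let $u(X)=1$. Then $X\not\leqslant A$, so $X\cap A$ is normal in $XA=G$, hence trivial. Thus every member of the support is generated by an involution outside $A$. Fix one member $\langle s\rangle$. By Lemma~\ref{yoshida}(a), the map $g\mapsto u(\langle g\rangle)$ is a homomorphism. It is $0$ on $A$ and $1$ at $s$, so it is $1$ on all of $G-A$. The support therefore consists of all $\langle t\rangle$ with $t\notin A$, and all these $t$ are involutions. From $(as)^2=1$ for $a\in A$ we get $G=D(A)$. Finally, $|N_G(\langle s\rangle)|\leq4$ by Lemma~\ref{yoshida}(b), and every involution of $A$ commutes with $s$. So $A$ has at most one involution, and $A_2$ is cyclic.
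\end{proof}

\begin{theorem}\label{basis}
Suppose $G$ has an abelian subgroup of index at most $2$. Then the units
\[b_N=\Inf_{G/N}^G\Phi_{G/N}\qquad(N\unlhd G,\ G/N\in\cP)\]
form a basis of $B^\times(G)$. For any subfunctor $F$, those with $\Phi_{G/N}\in F(G/N)$ form a basis of $F(G)$.
\end{theorem}

\begin{proof}
Let $M\unlhd G$. If $M\leqslant X$ and $b_N(X)=1$, then $MN/N$ is trivial because $\Phi_{G/N}$ is faithful. Hence
\begin{equation}\label{triangular}
\Def^G_{G/M}b_N=0\ \text{ unless } M\leqslant N,\qquad \Def^G_{G/N}b_N=\Phi_{G/N}.
\end{equation}
A nonempty sum of distinct $b_N$ is therefore nonzero, as we see by deflating along a maximal $N$ occurring in it.

For $u\in F(G)$, let $\Delta(u)$ be the set of $M\unlhd G$ with $\Def^G_{G/M}u\neq0$. It is closed under passing to smaller normal subgroups. If $u\neq0$, choose $N$ maximal in $\Delta(u)$. Then $\Def^G_{G/N}u\in F(G/N)$ is nonzero and faithful, so it equals $\Phi_{G/N}$ by Proposition~\ref{faithful}. Thus $b_N\in F(G)$, and \eqref{triangular} gives $\Delta(u+b_N)\subseteq\Delta(u)-\{N\}$. By induction on $|\Delta(u)|$, the stated units span $F(G)$. The first assertion is the case $F=B^\times$.
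\end{proof}

\begin{cor}\label{odd}
Let $F$ be a subfunctor and let $N\unlhd G$ have odd index. Then $\Res^G_N$ and $\Ten_N^G$ are inverse isomorphisms between $F(G)$ and $F(N)^{G/N}$. If $N$ has an abelian subgroup of index at most $2$, then $G/N$ permutes the basis of $F(N)$ in Theorem~\ref{basis}, and the images of the orbit sums under $\Ten_N^G$ form a basis of $F(G)$.
\end{cor}

\begin{proof}
For $v\in F(N)^{G/N}$, formula \eqref{ten} gives
\[(\Ten_N^Gv)(X)=[G:XN]\,v(X\cap N)=v(X\cap N).\]
So $\Res^G_N\Ten_N^Gv=v$, and $\Ten_N^G\Res^G_Nu=u$ for $u\in F(G)$ by Lemma~\ref{yoshida}(c). Conjugation by $g\in G$ preserves $F(N)$ and takes $b_K$ to $b_{K^g}$. The orbit sums form a basis for the fixed points of this permutation module.
\end{proof}

\begin{lemma}\label{generation}
Let $F$ be a subfunctor and $G\in\cP$. If $\Phi_G\in F(G)$, then $F(H)=B^\times(H)$ for every subquotient $H$ of $G$.
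\end{lemma}

\begin{proof}
By Theorem~\ref{basis}, it suffices to show that $\Phi_Q\in F(Q)$ for each subquotient $Q\in\cP$ of $G$. Restricting $\Phi_G$ to a member $X$ of its support and deflating to $X/X$ gives $\Phi_1\in F(1)$. With \eqref{C2}, this settles the case $|Q|\leq2$.

Otherwise $Q=T/S$ is nonabelian and $G=D(A)$. Then $T\not\leqslant A$. Also $S\leqslant A$, since otherwise $Q$ would be a quotient of $T\cap A$. Hence $Q\cong D((T\cap A)/S)$. Every subquotient of $A$ is isomorphic to a subgroup of $A$, so $Q\cong D(U)\leqslant G$ for some $U\leqslant A$. The restriction of $\Phi_G$ to $D(U)$ is $\Phi_{D(U)}$.
\end{proof}

\section{Residual groups}\label{secRes}

\begin{notadef}
Let $(B^\times)^<(G)$ be the span of the images in $B^\times(G)$, under bisets, of units of groups of smaller order. By Remark~\ref{factor}, it is spanned by the units inflated from proper quotients of $G$ and those tensor induced from maximal subgroups of $G$. The group $G$ is \emph{residual} if $(B^\times)^<(G)\neq B^\times(G)$.
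\end{notadef}

\begin{lemma}\label{resP}
A residual group $G\in\C'$ is trivial or pseudodihedral, and $(B^\times)^<(G)$ has codimension $1$ in $B^\times(G)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{odd}, $G$ has no proper normal subgroup of odd index, so Theorem~\ref{basis} applies to $G$. All $b_N$ with $N\neq1$ lie in $(B^\times)^<(G)$. Hence $G\in\cP$ and $\Phi_G$ spans the quotient. The case $|G|=2$ is excluded by \eqref{C2}.
\end{proof}

This is all that Section~\ref{secSub} requires. To list the residual groups, we use a parity count.

\begin{lemma}\label{parity}
Let $E$ be an abelian group of squarefree exponent with $4\nmid|E|$, and let $f$ be any function from its subgroups to $\bF_2$. If $C\leqslant E$ has prime order and $U\leqslant E$ has prime index, then
\[\sum_{K\leqslant E}f(KC)=0\qquad\text{and}\qquad\sum_{K\leqslant E}f(K\cap U)=0.\]
\end{lemma}

\begin{proof}
In a subquotient of $E$, every subgroup $V$ has a complement $W$. It has $|\Hom(W,V)|$ complements in all, and this number is odd since $|V|$ and $|W|$ are not both even. For $M\geqslant C$, the solutions $K$ of $KC=M$ are $M$ and the complements of $C$ in $M$. For $L\leqslant U$, the solutions of $K\cap U=L$ are $L$ and the preimages of the complements of $U/L$ in $E/L$. So in both sums each term occurs an even number of times.
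\end{proof}

\begin{nota}
Let $G=D(A)$ be pseudodihedral, and let $E$ be the group of elements of $A$ of squarefree order. Lemma~\ref{parity} applies to $E$ and to its subgroups. For $u\in B^\times(G)$, and for $v\in B^\times(H)$ with $H\leqslant G$ and $U\leqslant A\cap H$, put
\[\lambda(u)=\sum_{K\leqslant E}u(K\langle s\rangle),\qquad \sigma_U(v)=\sum_{K\leqslant E\cap U}v(K).\]
\end{nota}

\begin{lemma}\label{lambda}
\hfill
\begin{enumerate}
\item[(a)] The form $\lambda$ gives the coefficient of $\Phi_G$ in the basis of Theorem~\ref{basis}. In particular, it does not depend on the choice of $s\in G-A$.
\item[(b)] The group $G$ is residual if and only if $\lambda\circ\Ten_H^G=0$ for every maximal subgroup $H$.
\item[(c)] If $|U|>2$, then $\sigma_U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $K=1$ contributes to $\lambda(\Phi_G)$, so $\lambda(\Phi_G)=1$. If $1\neq N\unlhd G$, then $N\cap A\neq1$, since otherwise $G=A\times N$ would be abelian. Choose $C\leqslant N\cap A$ of prime order. A unit $u$ inflated from $G/N$ satisfies $u(K\langle s\rangle)=u(KC\langle s\rangle)$, so $\lambda(u)=0$ by Lemma~\ref{parity}. This proves (a). It also shows that the hyperplane $\ker\lambda$ is the span of the units inflated from proper quotients, which gives (b).

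In (c) we have $U\notin\cP$. By Theorem~\ref{basis}, $\Res^H_Uv$ is a sum of units inflated from proper quotients of $U$. Each summand $w$ satisfies $w(K)=w(KC)$ for some $C\leqslant U$ of prime order, and Lemma~\ref{parity} applies again.
\end{proof}

\begin{theorem}\label{residuals}
The residual groups in $\C'$ are the trivial group and the pseudodihedral groups $D(A)$ for which none of the following holds:
\begin{enumerate}
\item[(i)] $A$ has an element of order $p^2$ for some odd prime $p$;
\item[(ii)] $|A_2|=2$;
\item[(iii)] $A\cong C_4$, or $A\cong C_p$ for a prime $p\equiv3\pmod4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The trivial group is residual, so by Lemma~\ref{resP} we need only apply Lemma~\ref{lambda}(b) to a pseudodihedral group $G=D(A)$. Let $H$ be a maximal subgroup and $v\in B^\times(H)$. We evaluate \eqref{ten} at $X=K\langle s\rangle$ for $K\leqslant E$. If $H=A$, the value is $v(K)$, so $\lambda(\Ten_A^Gv)=\sigma_A(v)=0$. The other maximal subgroups are the groups $H=U\langle t\rangle$, where $t\notin A$ and $U$ has prime index $p$ in $A$. We identify $G/H$ with $A/U$.

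\emph{Case 1: $p$ is odd.} Choose $s=t$. If $K\not\leqslant U$, then $X$ is transitive on $A/U$, and $X\cap H=(K\cap U)\langle s\rangle$. If $K\leqslant U$, then $X$ fixes the trivial coset and has $(p-1)/2$ further orbits, whose points have stabilizer $K\unlhd G$. Therefore
\[\lambda(\Ten_H^Gv)=\sum_{K\leqslant E}v\bigl((K\cap U)\langle s\rangle\bigr)+\frac{p-1}{2}\,\sigma_U(v).\]
If $E\not\leqslant U$, the sum over $K$ is zero by Lemma~\ref{parity}. If $E\leqslant U$, then $|U|>2$, and $v=\Phi_H$ gives the value $1$. A subgroup $U\geqslant E$ of index $p$ exists exactly when $p$ divides $[A:E]$, that is, when $A$ has an element of order $p^2$.

\emph{Case 2: $p=2$.} Choose $s=at$, where $a$ generates $A_2$. Then $s\notin H$, so $X$ is transitive on $G/H$ and $(\Ten_H^Gv)(X)=v(X\cap H)$. For $K\leqslant U$ we have $X\cap H=K$. If $|A_2|>2$, then $E\leqslant U$, and so $\lambda(\Ten_H^Gv)=\sigma_U(v)$. If $|A_2|=2$, then $|U|>2$, and each $K\not\leqslant U$ contains $a$ and gives $X\cap H=(K\cap U)\langle t\rangle$. For $v=\Phi_H$ only $K=\langle a\rangle$ contributes, and $\lambda(\Ten_H^Gv)=1$.

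We have shown that $G$ is not residual if (i) or (ii) holds, and that otherwise
\[\lambda\circ\Ten_H^G=\lfloor p/2\rfloor\,\sigma_U\]
for every maximal subgroup $H\neq A$. This is zero if $|U|>2$. As (ii) fails, $|U|\leq2$ occurs exactly when $A\cong C_4$ or $A\cong C_p$ with $p$ odd. In these cases $H=U\times\langle t\rangle$, and $\sigma_U$ takes the value $1$ on the inflation of $\Phi_U$ to $H$. So $G$ then fails to be residual exactly when $\lfloor p/2\rfloor$ is odd, which is condition (iii).
\end{proof}

\section{The subfunctors of $B^\times$}\label{secSub}

\begin{nota}
Let $\cR$ be a set of representatives for the isomorphism classes of residual groups in $\D$. For a group $G$, let $\cR(G)$ be the set of members of $\cR$ isomorphic to subquotients of $G$. A set $I\subseteq\cR$ is \emph{closed} if $\cR(R)\subseteq I$ for all $R\in I$. Let $F_I$ be the subfunctor generated by the $\Phi_R$ with $R\in I$. For a subfunctor $F$, put
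\[I_F=\{R\in\cR\mid F(R)=B^\times(R)\}.\]
\end{nota}

\begin{theorem}\label{lattice}
The maps $I\mapsto F_I$ and $F\mapsto I_F$ are inverse isomorphisms between the poset of closed subsets of $\cR$ and the poset of subfunctors of $B^\times$ over $\D$.
\end{theorem}

\begin{proof}
Both maps preserve inclusions. By Lemma~\ref{generation}, a group $R\in\cR$ lies in $I_F$ if and only if $\Phi_R\in F(R)$, and $I_F$ is closed. In particular, $I\subseteq I_{F_I}$ and $F_{I_F}\subseteq F$.

Let $I$ be closed and $R\in\cR-I$. As $R$ is not a subquotient of a member of $I$, every transitive biset from a member of $I$ to $R$ factors through a group smaller than $R$, by Remark~\ref{factor}. So $F_I(R)\subseteq(B^\times)^<(R)\neq B^\times(R)$. Hence $I_{F_I}=I$.

Put $F'=F_{I_F}$, and suppose $G$ has least order subject to $F'(G)\neq F(G)$. By Corollary~\ref{odd}, $G$ has no proper normal subgroup of odd index, so Theorem~\ref{basis} applies to $G$. The basis elements $b_N$ of $F(G)$ with $N\neq1$ lie in $F'(G)$ by minimality. Therefore $G\in\cP$ and $\Phi_G\in F(G)-F'(G)$. Minimality and Lemma~\ref{generation} give $F'(H)=F(H)=B^\times(H)$ for every proper subquotient $H$ of $G$. So $(B^\times)^<(G)\subseteq F'(G)$, and $G$ is residual. But then $G$ is isomorphic to a member of $I_F$, and $\Phi_G\in F'(G)$, a contradiction.
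\end{proof}

A \emph{composition factor} of $B^\times$ is a simple quotient of a subfunctor. Its \emph{multiplicity} is the largest number of times it occurs among the successive quotients of a finite chain of subfunctors.

\begin{theorem}\label{factors}
The composition factors of $B^\times$ over $\D$ are the functors $S_{R,\bF_2}$ with $R\in\cR$, each with multiplicity $1$.
\end{theorem}

\begin{proof}
Let $J\subsetneq I$ be closed. Adjoining to $J$ a member of $I-J$ of least order gives a closed set. So $F_I/F_J$ is simple exactly when $I-J$ has a single element $R$. In that case, Theorem~\ref{lattice}, applied to the groups in $\D$ of order less than $|R|$, shows that $F_I$ and $F_J$ agree on these groups. With Lemma~\ref{generation}, this gives
\[(B^\times)^<(R)\subseteq F_J(R)\subsetneq F_I(R)=B^\times(R).\]
Hence $F_I/F_J\cong S_{R,\bF_2}$, by Lemma~\ref{resP} and Remark~\ref{simple}. Every $R\in\cR$ occurs, with $I=\cR(R)$ and $J=I-\{R\}$. Along a chain of subfunctors $F$, the group $R$ enters $I_F$ at most once, so the multiplicity is $1$.
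\end{proof}

\section{An application}

The values of the subfunctors and of the composition factors can now be read off (compare \cite{Ba}, Proposition 7.8 and Theorem 8.2).

\begin{cor}
Let $G\in\D$, and let $N\unlhd G$ have odd index and an abelian subgroup of index at most $2$. Consider the $G$-orbits of subgroups $K\unlhd N$ with $N/K\in\cP$. For closed $I\subseteq\cR$, the dimension of $F_I(G)$ is the number of orbits with $\cR(N/K)\subseteq I$. For $R\in\cR$, the dimension of $S_{R,\bF_2}(G)$ is the number of orbits with $\cR(N/K)=\cR(R)$.
\end{cor}

\begin{proof}
Let $Q=N/K\in\cP$. If $\Phi_Q\in F_I(Q)$, then $\cR(Q)\subseteq I_{F_I}=I$ by Lemma~\ref{generation}. Conversely, if $\cR(Q)\subseteq I$, then Theorem~\ref{lattice}, applied to the subquotients of $Q$, gives $F_I(Q)=B^\times(Q)$. The first formula now follows from Corollary~\ref{odd}. For the second, subtract the counts for the closed sets $\cR(R)$ and $\cR(R)-\{R\}$.
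\end{proof}

\end{document}
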